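\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{definition}{Definition}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\numberwithin{equation}{section}
\newcommand{\A}{\mathcal A}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\pf}{\noindent{\bf Proof.} }
\newcommand{\eop}{\hfill$\square$\medskip}
\newcommand{\pt}[1]{\medskip\noindent{\large\bf #1}\ }

\begin{document}
\begin{center}
{\Large\bf Translated tori that do not come from multinets}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}

Our purpose is to show that multinets do not account for all
positive-dimensional components of the characteristic variety of a complex line
arrangement.

The components through the trivial character correspond to multinets \cite{FY}.
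Translated components were found by Suciu \cite{S1} and then by Cohen \cite{C}.
Denham and Suciu \cite{DS} obtained such components by deleting a multiple line
from a pointed multinet. Suciu asked whether all positive-dimensional translated
components arise in this way \cite[Problem 3.12]{S2}, and listed the question as
open in \cite[\S 3.6]{S3}.

Theorem 4.1 gives a negative answer, with a real example of 11 lines and two
infinite series. It also finds all the components not coming from multinets for
the arrangements contained in three pencils of lines. Whether the characteristic
variety is determined by the intersection lattice is a different question, which
is not decided here.

\section{Pencils of an arrangement}

\pt{2.1.} Let $\A$ be a finite set of lines in $\PP^2=\C\PP^2$ and let $U$ be its
complement. The characteristic variety of $\A$ is
$$V(\A)=\{\rho\in{\rm Hom}(\pi_1(U),\C^*):\ H^1(U,\C_\rho)\ne0\}.$$
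By a {\it translated torus} of $\A$ we mean an irreducible component of $V(\A)$
which has positive dimension and does not contain the trivial character $1$.

If $\A^+\supset\A$ is a larger arrangement with complement $U^+$, then
$\pi_1(U^+)\to\pi_1(U)$ is surjective. Pull-back along a surjection of groups is
injective on characters and on $H^1$. We therefore regard $V(\A)$ as a subset of
$V(\A^+)$.

Let $f=P/Q$ be a nonconstant rational function on $\PP^2$, where $P,Q$ are coprime
forms of the same degree. Its {\it fibres} are the divisors $P-tQ=0$,
$t\in\PP^1$. A fibre is {\it completely reducible} if its support is a union of
lines. The function $f$ is {\it primitive} if it cannot be written as
$\varphi\circ g$ with $\varphi\in\C(t)$ of degree at least two. By the theorems of
L\"uroth and Bertini, this holds if and only if $\C(f)$ is algebraically closed in
$\C(\PP^2)$, and if and only if the general fibre is irreducible.

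\medskip\noindent{\bf Remark 2.1.} Suppose that near some point
$f=e\,\ell_1/\ell_2$, where $\ell_1,\ell_2$ are local coordinates and $e$ is a
unit. Then $f$ is primitive. Indeed, $f$ has degree one on the exceptional curve
of the blow-up of this point, and for $f=\varphi\circ g$ this degree is divisible
by $\deg\varphi$.
\medskip

If $g$ is a nonconstant regular function on $U$ and $b\in g(U)$, let $\mu(b)$ be
the greatest common divisor of the multiplicities of the components of $g^{-1}(b)$
in $U$. We use the following form of Arapura's theorem \cite{A}. The description
of the translations is that of \cite{D1} and \cite{ACM}.

\begin{theorem}
Let $W$ be an irreducible component of $V(\A)$ of dimension $r\ge1$. There are a
primitive function $g$, regular on $U$, with
$g(U)=\C\setminus\{b_1,\dots,b_r\}$, and integers $0\le n_b<\mu(b)$, such that
$W$ consists of the monodromy characters of the functions
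\begin{equation}\label{torus}
\prod_{j=1}^r(g-b_j)^{s_j}\prod_{b\in g(U)}(g-b)^{n_b/\mu(b)},
\qquad s_1,\dots,s_r\in\C .
\end{equation}
If $1\in W$, then $r\ge2$. Conversely, any such $g$ with $r\ge2$ gives, on taking
all $n_b=0$, a component through $1$.
\end{theorem}

\pt{2.2.} The fibres of $g$ over $b_1,\dots,b_r,\infty$ are supported on $\A$. Thus
a component through $1$ is given by a pencil with at least three completely
reducible fibres. By \cite{FY} the lines of these fibres, with their
multiplicities, form a multinet, and every multinet is obtained in this way. This
may be taken as the definition of a multinet in what follows.

In the construction of \cite{DS} one deletes from a multinet a suitable line of
multiplicity greater than one. The fibre which contained it then has $\mu(b)>1$,
and (\ref{torus}) gives a translated torus. When the line is put back, this torus
lies in the component of the multinet.

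\begin{definition}
A translated torus $W$ of $\A$ {\bf comes from a multinet} if, for some
$\A^+\supset\A$, it is contained in a component of $V(\A^+)$ through $1$. It is
{\bf persistent} if it is an irreducible component of $V(\A^+)$ for every line
arrangement $\A^+\supset\A$.
\end{definition}

The first notion includes the construction of \cite{DS}, and allows the deletion
of any number of lines. A persistent torus does not come from a multinet.

That a multiple fibre produces a translated torus is well known, see \cite{D2} and
\cite[\S7]{PY}. We include the argument in the proof of the following criterion.

\begin{proposition}
Let $f$ be a primitive function whose zeros and poles are lines of $\A$. Suppose
that

{\em (a)} every component of the fibre $f=1$ which is not in $\A$ has even
multiplicity;

{\em (b)} the fibres over $0$ and $\infty$ are the only completely reducible
fibres.

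\noindent Then the monodromy characters of $f^s(1-f)^{1/2}$, $s\in\C$, form a
persistent translated torus $W_f$ of dimension one. Moreover, for any
$\A^+\supset\A$, no translate of $W_f$ lies in a component of $V(\A^+)$ of
dimension at least two.
\end{proposition}

\pf Put $U^\circ=U\setminus f^{-1}(1)$. The general fibre of
$f:U^\circ\to\C\setminus\{0,1\}$ is connected, so the induced map of fundamental
groups is surjective. Let $\gamma_0,\gamma_1$ be the standard loops around $0$ and
$1$, and let
$$\Gamma=\langle\gamma_0,\gamma_1\mid\gamma_1^2=1\rangle .$$
The kernel of $\pi_1(U^\circ)\to\pi_1(U)$ is normally generated by meridians of
the components of $f^{-1}(1)$ in $U$. By (a) they go to conjugates of even powers
of $\gamma_1$. We get a surjection $\pi_1(U)\to\Gamma$.

The set $W_f$ is the pull-back of the set of characters $\chi$ of $\Gamma$ with
$\chi(\gamma_1)=-1$. It is therefore a one-dimensional coset not containing $1$.
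For such $\chi$ the relation $\gamma_1^2=1$ imposes no condition on a cocycle. The
cocycles form a space of dimension two and the coboundaries a space of dimension
one. Hence $H^1(\Gamma,\C_\chi)\neq0$ and $W_f\subset V(\A)$.

Suppose that a translate of $W_f$ lies in a component of $V(\A^+)$ of dimension
$r\ge2$, and let $g$ be the function given by Theorem 2.1. Comparing tangent
spaces we obtain
$$d\log f=\sum_j c_j\,d\log(g-b_j)$$
in $H^1(U^+,\C)$. Both sides are linear combinations of logarithmic differentials
of linear forms, and such a combination is determined by its residues. So the
equality holds for the forms themselves, and $df\wedge dg=0$. Since $f$ and $g$
are primitive, $\C(f)=\C(g)$, and the two functions have the same fibres. But $g$
has at least three completely reducible fibres, contrary to (b). This proves the
last assertion, which in turn shows that $W_f$ is a component of every $V(\A^+)$.
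\eop

\section{Pencils with double conics}

\pt{3.1. The pentagon.} Let $D_n$ be the Dickson polynomial, defined by
$D_n(\alpha+\beta,\alpha\beta)=\alpha^n+\beta^n$. We have
\begin{equation}\label{dickson}
\prod_{\xi^n=1}(c-\xi z-\xi^{-1}w)=D_n(c,zw)-z^n-w^n ,
\end{equation}
since both sides are monic of degree $n$ in $c$ and vanish at
$c=\xi z+\xi^{-1}w$. We use $z,w$ as affine coordinates; the real plane is
$w=\bar z$.

Let $c_1=2\cos(4\pi/5)$ and $c_2=2\cos(2\pi/5)$ be the roots of $c^2+c=1$. The
lines $\xi z+\xi^{-1}w=c_i$, $\xi^5=1$, are the sides ($i=1$) and the diagonals
($i=2$) of a regular pentagon. Let $\mathcal P$ consist of these ten lines and the
line at infinity. Put
$$R_t=5t(1-zw)^2+5zw-3-z^5-w^5 .$$

\begin{proposition}
The function $f=R_{c_1}/R_{c_2}$ satisfies the conditions of Proposition 2.1 for
the arrangement $\mathcal P$.
\end{proposition}

\pf We have $D_5(c,s)=c^5-5c^3s+5cs^2$. Hence $R_t$ equals the product
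(\ref{dickson}) with $n=5$ if and only if
$$t=c,\qquad c^3=2c-1,\qquad c^5=5c-3 .$$
The second equation has the roots $1,c_1,c_2$, and the third holds for $c_1,c_2$
but not for $1$. In particular $R_{c_1}$ and $R_{c_2}$ are the products of the
sides and of the diagonals. The point at infinity of a side lies on exactly one
side and one diagonal, so $f$ is primitive by Remark 2.1.

Since
$$R_{c_1}-R_{c_2}=5(c_1-c_2)(1-zw)^2 ,$$
the fibre $f=1$ is the line at infinity together with the circumscribed circle
taken twice. This gives (a), and this fibre is not completely reducible.

The other fibres are the quintics $R_t=0$, $t\in\C$. If $R_t$ is a product of
linear factors, its leading form shows that
$R_t=\prod_{\xi^5=1}(c_\xi-\xi z-\xi^{-1}w)$. The polynomial $R_t$ is invariant
under $(z,w)\mapsto(\xi z,\xi^{-1}w)$, so all $c_\xi$ are equal. By the first
paragraph $t=c_1$ or $t=c_2$. This gives (b).
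\eop

Explicitly, the characters in $W_f$ take the value $\lambda\in\C^*$ on the
meridians of the sides, $-\lambda^{-1}$ on those of the diagonals, and $-1$ on
that of the line at infinity.

\pt{3.2. Two series.} Consider the function
\begin{equation}\label{f}
f=\frac{(G^2-q^2)\,p^2}{(G^2-p^2)\,q^2}\,.
\end{equation}
For independent linear forms $p,q,G$ it defines the pencil of the deleted $B_3$
arrangement of \cite{S1}. We make two nonlinear substitutions for which the
numerator and the denominator still split into linear factors.

{\it (i)} Let $m\ge1$ and $a\in\C^*$, $a^2\ne1$. In affine coordinates $x,y$ put
$X=x^m$, $Y=y^m$ and
$$p=X-aY,\qquad q=aX-Y,\qquad G=XY-a .$$
Then $G^2-q^2=(X^2-1)(Y^2-a^2)$ and $G^2-p^2=(X^2-a^2)(Y^2-1)$. The function
(\ref{f}) becomes
\begin{equation}\label{fma}
f_{m,a}=\frac{(X^2-1)(Y^2-a^2)(X-aY)^2}{(X^2-a^2)(Y^2-1)(aX-Y)^2}\,.
\end{equation}
Let $\mathcal F_{m,a}$ be the arrangement of $12m$ lines formed by the zeros and
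poles of $f_{m,a}$ and the lines $X^2=Y^2$. The curve $G=0$ is a union of $m$
smooth conics.

{\it (ii)} Let $m\ge2$. In the coordinates $z,w$ put
$$p=\sqrt{-1}\,(z^m-w^m),\qquad q=z^m+w^m,\qquad G=D_m(2,zw).$$
Since $D_{2m}(c,s)=D_m(c,s)^2-2s^m$, formula (\ref{dickson}) gives
$$G^2-q^2=\prod_{\xi^{2m}=1}(2-\xi z-\xi^{-1}w),\qquad
G^2-p^2=\prod_{\xi^{2m}=-1}(2-\xi z-\xi^{-1}w).$$
These lines are the sides of a regular $4m$-gon. Its axes of symmetry are given by
$z^{4m}=w^{4m}$, that is, by $pq(p^2-q^2)=0$. Let $\mathcal R_m$ be the arrangement
of the $8m$ sides and axes. The polynomial $D_m(2,s)$ has degree
$\lfloor m/2\rfloor\ge1$ and constant term $2^m$. So $G=0$ is a nonempty union of
smooth conics $zw={\rm const}$.

\begin{proposition}
In both cases the function {\em (\ref{f})} satisfies the conditions of
Proposition 2.1, for $\mathcal F_{m,a}$ and for $\mathcal R_m$ respectively.
\end{proposition}

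\pf In both cases $p,q$ are coprime forms of degree $m$ in the two affine
coordinates, and $G(0)\ne0$. The numerator $P$ and the denominator $Q$ of
(\ref{f}) are coprime and have the same even degree. We have
\begin{equation}\label{fibre}
P-tQ=G^2(p^2-tq^2)-(1-t)p^2q^2 .
\end{equation}
For $t=1$ the fibre consists of the lines $p^2=q^2$, which belong to the
arrangement, the curve $G=0$ taken twice, and possibly the line at infinity with
even multiplicity. So (a) holds, and this fibre is not completely reducible.

Let $t\ne0,1,\infty$. The curve (\ref{fibre}) passes through the origin. If it is
completely reducible, it contains a line through the origin. Let $r$ be a linear
coordinate on this line, so that $p=p_0r^m$ and $q=q_0r^m$ on it. The coefficient
of $r^{2m}$ in (\ref{fibre}) gives $p_0^2=tq_0^2$, and then (\ref{fibre}) gives
$p_0q_0=0$. Thus $p_0=q_0=0$, although $p$ and $q$ are coprime. This proves (b).

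Finally, take the point $x=y=1$ in case (i) and a vertex of the polygon in case
(ii). Exactly one linear factor of $G^2-q^2$ and one of $G^2-p^2$ vanish there. In
particular $p^2=q^2$ at this point. It is not the origin, so $pq\neq0$ there.
Remark 2.1 shows that $f$ is primitive.
\eop

Isolated points of the characteristic varieties of regular polygon arrangements
were found in \cite{PS}.

\section{Persistent tori}

\pt{4.1.} We can now state the main result.

\begin{theorem}
{\em (i)} Each of the arrangements $\mathcal P$, $\mathcal F_{m,a}$ $(m\ge1)$ and
$\mathcal R_m$ $(m\ge2)$ has a persistent translated torus of dimension one. In
particular, there are translated tori which do not arise from pointed multinets.

{\em (ii)} Suppose that every line of $\A$ passes through one of three given
points, and let $W$ be a translated torus of $\A$ which does not come from a
multinet. Then the points are not collinear. In suitable affine coordinates they
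are the origin and the points at infinity of the two axes, and for some $m,a$
$$\A\supset\mathcal F_{m,a},\qquad W=W_{f_{m,a}} .$$
\end{theorem}

Part (i) is contained in Sections 2 and 3. For part (ii) we use the fact that a
multiple component of a fibre of $f$ consists of critical points of $f$. This
leaves only two local types of base points. The local types force a symmetry of
$f$, and the symmetry reduces the problem to finding the critical values of a
rational function of degree two. These steps are carried out in Section 5.

\pt{4.2.} Here are two consequences.

\begin{corollary}
The Fermat arrangement $(x_1^n-x_2^n)(x_2^n-x_3^n)(x_3^n-x_1^n)=0$ has a
translated torus not coming from a multinet if and only if $n$ is even and
$n\ge4$.
\end{corollary}

\pf For such $n$ it contains $\mathcal F_{1,a}$, where $a$ is a primitive $n$-th
root of unity. Conversely, $\mathcal F_{m,a}$ has $4m$ lines $x={\rm const}$, and
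$x=\pm1$ are among them. By Theorem 4.1(ii), applied to the three coordinate
points, $n\ge4$ and $-1$ is an $n$-th root of unity.
\eop

The second consequence says that the cohomology of a general local system in $W_f$
is not computed by an Aomoto complex, whichever lines are added and whichever
logarithms of the monodromy are chosen.

\begin{corollary}
Let $W_f$ be one of the tori of Section 3 and let $\rho\in W_f$ have infinite
order. Let $U^+$ be the complement of any arrangement containing the given one,
and let $\omega\in H^1(U^+,\C)$ satisfy $\exp(2\pi\sqrt{-1}\,\omega)=\rho$. Then
$$H^1(U^+,\C_\rho)\ne0,\qquad H^1\bigl(H^\bullet(U^+,\C),\omega\wedge\bigr)=0 .$$
\end{corollary}

\pf The first assertion is Proposition 2.1. By the tangent cone theorem \cite{CS},
a nonzero $\omega$ for which the second group does not vanish is tangent to a
component $W'$ through $1$. Then $\rho\in W'$, and $W'$ is a subtorus of dimension
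at least two. Let $T_f$ be the one-dimensional subtorus parallel to $W_f$. We have
$\rho^2\in T_f\cap W'$. This group is finite by Proposition 2.1, so $\rho$ has
finite order, a contradiction.
\eop

\section{Arrangements in three pencils}

\pt{5.1. Base points.} Take three non-collinear points as the coordinate points of
$\PP^2$. Let $T$ be the complement of the coordinate triangle, with the functions
$$u_1=x_1/x_2,\qquad u_2=x_2/x_3,\qquad u_3=x_3/x_1,\qquad u_1u_2u_3=1 .$$
We call the curves $u_i=\alpha$, $\alpha\in\C^*$, the {\it rulings} of the $i$-th
family. Two rulings of different families meet in $T$. A function whose zeros and
poles are lines through the three points has the form
$$f=a_1(u_1)\,a_2(u_2)\,a_3(u_3),\qquad a_i\in\C(u)^* .$$
Let $k_i(\alpha)$ be the order of $a_i$ at $\alpha\in\C^*$. The {\it type} of a
point $(\alpha_1,\alpha_2,\alpha_3)\in T$ is the triple $(k_1,k_2,k_3)$, where
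$k_i=k_i(\alpha_i)$. The point is a {\it base point} if two of the $k_i$ have
opposite signs.

Let $C$ be the restriction to $T$ of the fibre $f=1$. In 5.1 and 5.2 we assume:
\begin{itemize}
\item[$(*)$] $f$ is primitive, $C$ has a component which is not a ruling, and every
such component has multiplicity at least two.
\end{itemize}
This assumption is unchanged if $f$ is replaced by $1/f$.

\begin{proposition}
Up to a permutation, a base point is of one of the following types:

{\em (i)} $(1,-1,0)$; then the ruling with $k_i=0$ is contained in $C$;

{\em (ii)} $\pm(1,1,-2)$; then near the point $C$ is a smooth curve taken twice.
\end{proposition}

\pf Put $\ell_i=\log(u_i/\alpha_i)$, so that $\ell_1+\ell_2+\ell_3=0$ and any two
of the $\ell_i$ are local coordinates. Then $f$ is a unit times
$\prod\ell_i^{k_i}$. Write $f=N/D$ with $N,D$ coprime. The function $h=N-D$ is a
local equation of $C$ and vanishes at the point. Put $h_1=h/h_{\rm red}$ and
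$L=\prod_{k_i\ne0}\ell_i$. Since $h$ is prime to $ND$, the holomorphic form
$L\,d\log f$ is divisible by $h_1$. Hence the initial form of $h_1$ divides the
lowest homogeneous part of $L\,d\log f$, which is
$$\omega_0=L\sum_i k_i\,d\ell_i/\ell_i .$$

Suppose that $k_3=0$. Then $\omega_0=k_1\ell_2\,d\ell_1+k_2\ell_1\,d\ell_2$ has no
nonconstant divisor, so $h$ is reduced. By $(*)$ its branches are rulings, whence
$h$ is a unit times $\ell_3$. Restricting $h$ to $\ell_1=0$ and to $\ell_2=0$ we
get $|k_1|=|k_2|=1$. This is case (i).

Suppose that all $k_i\ne0$. We may assume $k_1,k_2>0>k_3$. None of the three
rulings lies in $C$, so all branches of $h$ are multiple, and
$$2\ord h_1\ge\ord h>0 .$$
The form $\omega_0$ is not divisible by any $\ell_i$, and its contraction with the
Euler field is $(k_1+k_2+k_3)\ell_1\ell_2\ell_3$. Since $\omega_0$ has a
nonconstant divisor, $k_1+k_2+k_3=0$. So $\omega_0$ is a linear form times
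$\ell_1d\ell_2-\ell_2d\ell_1$, and $\ord h_1=1$. On the other hand, the initial
forms of $N$ and $D$ both have degree $k_1+k_2$ and are not proportional. Thus
$k_1+k_2=\ord h\le2$. It follows that $k_1=k_2=1$, $k_3=-2$ and
$\ord h_{\rm red}=1$. This is case (ii).
\eop

\pt{5.2. Classification of the pencils.}

\begin{proposition}
Under the assumption $(*)$ we have $f=f_{m,a}$ for some $m,a$, in affine
coordinates obtained by permuting and rescaling $x_1,x_2,x_3$.
\end{proposition}

\pf {\it Step 1. Every component $Z$ of $C$ which is not a ruling passes through a
point of type $\pm(1,1,-2)$.}

Put $A_i(u)=ua_i'(u)/a_i(u)$. This function is regular at $0$ and $\infty$, and its
poles are the points $\alpha\in\C^*$ with $k_i(\alpha)\ne0$. The component $Z$ is
multiple, so the form $d\log f=\sum A_i(u_i)\,d\log u_i$ is zero at its general
point. The only relation between the $d\log u_i$ is that their sum vanishes. Hence
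\begin{equation}\label{crit}
A_1(u_1)=A_2(u_2)=A_3(u_3)\quad\mbox{on }Z .
\end{equation}
The fibres of a nonconstant monomial are reduced on $T$, so $k_i(\alpha)\ne0$ for
some $i$ and $\alpha$. The function $u_i$ is not constant on $Z$, and therefore
takes the value $\alpha$ at some point of the smooth complete model of $Z$. At this
point all three terms of (\ref{crit}) are infinite. So all $u_j$ take values in
$\C^*$ there, and we obtain a point of $Z\subset T$ with all $k_j\ne0$. The $k_j$
cannot all have the same sign, because $f=1$ on $Z$. Now apply Proposition 5.1.

\smallskip
{\it Step 2. The divisor $C$ contains a ruling.}

Suppose that it does not. Then there are no points of type $(1,-1,0)$, and by
Step 1 and Proposition 5.1 all components of $C$ have multiplicity two. For this
step we may renumber the families and invert $f$ so that some point has type
$(1,1,-2)$, in this order. Thus $f$ has simple zeros along two rulings
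$u_1=\alpha_1$ and $u_2=\alpha_2$. Every polar ruling meets one of them in $T$, so
by Proposition 5.1 all poles of $f$ in $T$ are double.

Consequently the divisor of $1-f$ on $T$ is even, and
$$1-f=u_1^{e_1}u_2^{e_2}g^2,\qquad e_1,e_2\in\{0,1\},\quad g\in\C(T).$$
On the ruling $u_1=\alpha_1$ the left side equals $1$, so $e_2=0$. In the same way
$e_1=0$. Then $f=1-g^2$ is not primitive, a contradiction.

\smallskip
{\it Step 3. The zeros and poles in two of the families.}

Renumber the families so that $f=1$ on the ruling $u_3=\gamma$. In the affine
coordinates $x=u_1$, $y=1/(\gamma u_2)$ this ruling is $x=y$. Therefore
$$f=\frac{b(x)}{b(y)}\,c(x/y),\qquad c(1)=1,$$
with rational functions $b,c$. Let $k(\alpha)$ be the order of $b$ at
$\alpha\in\C^*$.

The point $(\alpha,\alpha)$ has type $(k(\alpha),-k(\alpha),0)$, so
$|k(\alpha)|\le1$. If $k(\alpha)=k(\alpha')\ne0$, the type of $(\alpha,\alpha')$
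begins with $\pm1,\mp1$. By Proposition 5.1 we then have $f=1$ on the ruling
$x/y=\alpha/\alpha'$. Hence multiplication by $\alpha/\alpha'$ preserves the
function $k$.

At a point given by Step 1 the entry $\pm2$ must be the third one, so $b$ has both
zeros and poles in $\C^*$. The multiplications preserving $k$ form a finite group,
say the group of $n$-th roots of unity. We have shown that the zeros of $b$ in
$\C^*$ form one orbit of this group, and so do the poles. Rescale $x$ and $y$ by a
common factor and absorb a power of $x/y$ into $c$. We get
$$f=\frac{(x^n-1)(y^n-a^2)}{(x^n-a^2)(y^n-1)}\;c(x/y),\qquad a^2\ne0,1 .$$

{\it Step 4. The function $c$.}

On the line $x=ty$ we have $f=c(t)\varphi(v)$, where $v=y^n$ and
$$\varphi(v)=\frac{(t^nv-1)(v-a^2)}{(t^nv-a^2)(v-1)}\,.$$
For general $t$ this function has degree two and is invariant under
$v\mapsto a^2/(t^nv)$. Its critical points are therefore $v=a/\sigma$, where
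$\sigma^2=t^n$, and its critical values are $(a\sigma-1)^2/(\sigma-a)^2$.

A general line $x=ty$ meets a multiple component of $C$ at a point of $T$ where $f$
is regular. So $f-1$ has a multiple zero on this line with $y\in\C^*$, and
\begin{equation}\label{c}
c(t)=\Bigl(\frac{\sigma-a}{a\sigma-1}\Bigr)^2
\end{equation}
for one of the two square roots $\sigma$ of $t^n$. Put $t=r^2$. For one choice of
the sign in $\sigma=\pm r^n$, the equality (\ref{c}) holds for infinitely many $r$,
hence identically. The left side is even in $r$, while the right side is not an
even function of $\sigma$. Thus $n$ is even, $n=2m$. Changing the sign of $a$ if
necessary, we may take $\sigma=t^m$. Then $f$ is the function (\ref{fma}).
\eop

\pt{5.3. Collinear points.} If the three points are collinear, put them on the line
at infinity. Now $T=\C^2$, and the $u_i$ are pairwise independent linear functions
with $u_1+u_2+u_3=0$. The rulings are the lines $u_i=\alpha$, $\alpha\in\C$. The
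other definitions of 5.1 remain the same.

\begin{proposition}
In the collinear case $(*)$ implies that all components of $C$ are lines.
\end{proposition}

\pf Proposition 5.1 holds with the same proof, for $\ell_i=u_i-\alpha_i$. Step 1
holds with $A_i=a_i'/a_i$, which is regular at $\infty$. Step 2 holds without the
monomial, since the units on $\C^2$ are constant.

Step 3 gives $f=b(x)b(y)^{-1}c(x-y)$, with translations in place of
multiplications. No nonzero translation preserves a nonempty finite set. So $b$ has
one simple zero and one simple pole in $\C$, and we may take $b(x)=x/(x-1)$. On the
line $x-y=t$ we have
$$f=c(t)\Bigl(1-\frac{t}{y(y+t-1)}\Bigr).$$
For general $t$ the only finite critical point is given by $2y+t=1$. Hence a
component of $C$ which is not a ruling is the line $x+y=1$.
\eop

\noindent{\bf Proof of Theorem 4.1.} Part (i) follows from Propositions 2.1, 3.1
and 3.2.

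In part (ii), write $W$ in the form (\ref{torus}). Since $1\notin W$, some $n_b$ is
nonzero. Suppose that all fibres of $g$ with $n_b\ne0$ are completely reducible,
and add their lines to $\A$. On the new complement $g$ omits at least three values
of $\PP^1$, including all those which occur in (\ref{torus}). By Theorem 2.1, $W$
then lies in a component through $1$, contrary to the hypothesis.

So there is a value $b$ with $\mu(b)\ge2$ whose fibre has a nonlinear component.
Put $f=(g-b_1)/(b-b_1)$. Its zeros and poles are lines of $\A$. A component of $C$
which is not a ruling is not in $\A$, so its multiplicity is divisible by $\mu(b)$.
Thus $(*)$ holds. By Proposition 5.3 the three points are not collinear, and by
Proposition 5.2 we have $f=f_{m,a}$.

By Proposition 3.2 the function $f$ has only two completely reducible fibres, so
$r=1$ in (\ref{torus}). The conics in the fibre $f=1$ have multiplicity two, so
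$\mu(b)=2$. The lines $X^2=Y^2$ are simple components of this fibre and must
therefore belong to $\A$. Hence $\A\supset\mathcal F_{m,a}$.

It remains to see that no other fibre contributes to (\ref{torus}). Every fibre of
$f$ is smooth at the base point $x=y=1$. The three lines of $\A$ through this point
lie in the fibres over $0$, $\infty$ and $1$. So every other fibre has a component
of multiplicity one which is not in $\A$, and has $\mu=1$. Therefore $W$ consists
of the characters of $f^s(1-f)^{1/2}$, that is, $W=W_{f_{m,a}}$.
\eop

\end{document}
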